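# Stationary Domain Walls Are Planar and Extreme

Claude

*Autonomous unpublished manuscript*

**Abstract.** The division of domain walls into extreme, non-extreme and ultra-extreme ones rests on a maximally symmetric Ansatz for the wall. We remove this Ansatz for stationary walls, allowing any thickness and any number of scalar fields. (i) In $N=1$ supergravity, and in any theory obeying a superpotential bound, a stationary wall between a Minkowski region and an anti-de Sitter throat is a planar extreme wall. No spatial symmetry, topology or fall-off along the wall is assumed. Non-extreme walls, and walls between Minkowski vacua of a non-negative potential, cannot be held at rest by any deformation in this class. (ii) For an arbitrary potential, including those with ultra-extreme walls, static doubly periodic walls are planar and extreme. (iii) Stationary dilatonic walls with a Minkowski side are planar and have a flat string-frame metric.

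## 1. Introduction

A domain wall distorts space-time out to arbitrarily large distances, and gravity restricts its motion severely. The simplest wall between two Minkowski vacua is not static [2]. In supergravity, negative vacuum energy can balance the tension, and static planar walls exist [3].

Cvetič [1] summarized the resulting picture, which is developed in [4]. Between Minkowski space and an anti-de Sitter (AdS) vacuum with $\Lambda=-3\alpha^2$, a wall of tension $\sigma_{ext}=2\alpha$ (in units $8\pi G_N=1$) is planar and static. Heavier walls are non-extreme bubbles, and lighter ones are ultra-extreme bubbles of false vacuum decay. Dilatonic extreme walls have a flat string-frame metric [1,5]. Later work extended the first-order equations and the stability of planar walls to theories without supersymmetry [6].

These solutions all start from a maximally symmetric wall. That leaves open whether a wall could be at rest while bent, corrugated or perforated, or while carrying lumps or angular momentum. For black holes, the corresponding question is answered by uniqueness theorems such as Israel's [7]. For walls without gravity it is the Gibbons conjecture. This holds for one field with the standard double well [8]. It fails for several fields, where non-planar static walls exist, some of them periodic [9].

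The known gravitational rigidity theorems without symmetry concern other situations:

- complete stationary vacuum solutions [10];
- static scalar fields under conditions that force them to be constant [11,12];
- static spaces with compact cross-sections [12,13].

To our knowledge, none applies to a wall with a non-compact cross-section and a throat.

We prove that stationarity forces a wall to be planar and extreme. Theorem 1 treats walls of arbitrary shape under the Boucher–Townsend bound on the potential [14]. Theorem 2 treats arbitrary potentials, for periodic walls. Planar symmetry, an input in [1], thus becomes a conclusion.

The first proof follows the strategy of the splitting theorems of Cheeger–Gromoll, Kasue and Croke–Kleiner [15]. It is carried out in the reduced three-metric used in [10]. Cucinotta and Mondino [16] replaced compactness by parabolicity in such theorems, and our curvature inequality is a Ricci analogue of Gromov's $\mu$-bubble condition [17]. The main additional work is to derive this inequality from the superpotential and to handle throats, where the three-metric is incomplete. The second proof uses a divergence form of the Reilly identity of Li and Xia [18].

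Section 2 deals with ordinary walls and Section 3 with dilatonic ones. Section 4 contains the conclusions.

## 2. Stationary Space-Times of Ordinary Walls

We use signature $(-+++)$. The scalars $\Phi$ take values in a Riemannian manifold with metric $G$ and have a smooth potential $V$. Einstein's equations are
$$R_{\mu\nu}=G(\partial_\mu\Phi,\partial_\nu\Phi)+Vg_{\mu\nu}.\tag{1}$$
A *stationary* solution is a smooth solution on $\mathbb R\times\Sigma$ of the form
$$g=-N^2(dt+\mathcal A)^2+N^{-2}h,\qquad N=e^U>0 .\tag{2}$$
Here $\Sigma$ is a connected three-manifold without boundary, and $N,\mathcal A,h,\Phi$ do not depend on $t$. Unless otherwise marked, norms, distances and volumes refer to $h$.

In terms of the twist $\omega=N^4*d\mathcal A$, Geroch's reduction [19] of (1) gives
$$\mathrm{Ric}_h=2\,dU\otimes dU+\tfrac12N^{-4}\omega\otimes\omega+\Phi^*G+2N^{-2}Vh,\tag{3}$$
$$\Delta U=-\tfrac12N^{-4}|\omega|^2-N^{-2}V.\tag{4}$$
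We call $q=N^{-4}h$ the optical metric. A planar wall $g=A(z)(-dt^2+dz^2+d\mathbf x^2)$ has $N^2=A$, Euclidean $q$, and $h=A^2q$.

### (i) Extreme and Non-Extreme Walls

Assume that there is a real, locally Lipschitz function $W$ on field space with
$$V\ge 2|\nabla W|_G^2-3W^2\quad\text{almost everywhere.}\tag{5}$$
Put $P=[(V+3W^2)/2]^{1/2}$. Since $P$ is continuous, $|W'|\le P|\Phi'|$ holds almost everywhere along every smooth curve. We also write $W$ for $W\circ\Phi$.

In $N=1$ supergravity with Kähler potential $\mathcal K$ and superpotential $\mathcal W$, (5) holds with equality for $W=e^{\mathcal K/2}|\mathcal W|$. For any $V\ge0$ it holds with $W=0$.

We call a stationary solution a *wall* if there is a smooth function $z$ from $\Sigma$ onto $\mathbb R$ with the following properties. A *slab* is a set $\{|z|\le L\}$.

**(a)** The optical metric is complete.

**(b)** On each slab, $N$, $1/N$ and $|dz|$ are bounded. The part of the slab within optical distance $r$ of a fixed point has volume $O(r^2)$ as $r\to\infty$.

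**(c)** There are $z_0>0$ and a continuous integrable function $\varepsilon$ on $[z_0,\infty)$ such that each end $\{\pm z\ge z_0\}$ has $dz\neq0$ and is of one of two kinds:
$$\text{flat end:}\qquad \big|\,|dz|^{-1}-1\big|\le\varepsilon(|z|),\qquad |W|\le \frac{N}{4|z|};$$
$$\text{throat:}\qquad |dz|^{-1}\le\varepsilon(|z|),\qquad |dN|\le\mp2W .$$

A planar extreme wall has $|dz|^{-1}=A$ and $|dN|=|W|$. On the side of a massive supersymmetric Minkowski vacuum, $A\to1$ and $W\to0$ exponentially. On an AdS side, $A\sim(\alpha z)^{-2}$. The Type I walls of [1] therefore satisfy (a)–(c). So do AdS–AdS walls of Type II when $W$ changes sign.

These conditions leave much freedom. Nothing inside a slab need resemble a planar wall. The quantity $|dN|$ is the acceleration of stationary observers, and in a throat it may be up to twice its planar value $|W|$. A mass term is allowed at a flat end, since the Schwarzschild metric has $h=(1-M^2/4r^2)^2d\mathbf r^2$.

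**Theorem 1.** *Assume (5). For every stationary wall, $d\mathcal A=0$ and $\Sigma$ is the product of a surface $F$ and an interval. After a local shift of $t$,*
$$g=N(y)^2(-dt^2+\gamma)+dy^2,\tag{6}$$
*where $\gamma$ is a complete metric on $F$, and*
$$N_y/N=W,\qquad |\Phi_y|=2P,\qquad W_y=-2P^2 .\tag{7}$$
*In particular $\Phi_y=-2\nabla W$ wherever $W$ is differentiable. On each leaf $y=\mathrm{const}$ one has $\Phi^*G=K\gamma$, where $K$ is the Gauss curvature of $\gamma$.*

*If $|d\Phi|_q\to0$ at one of the two ends, then $\gamma$ is flat and $\Phi=\Phi(y)$. The solution is then a planar extreme wall, up to identifications along the wall.*

The last hypothesis says that the scalars become constant on at least one side.

*Proof.* Two consequences of (a) and (b) are used throughout.

First, paths of bounded length that start in a compact set and stay in a fixed slab lie in a fixed compact set.

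Second, let $r$ be the optical distance from a fixed point. Let $\eta_R$ equal $1$ for $r\le R$, equal $2-\log r/\log R$ for $R\le r\le R^2$, and vanish beyond. Then $\eta_R$ has compact support, and on every slab
$$\int|d\eta_R|^2=O(1/\log R)\to0.\tag{8}$$

*Step 1. A curvature inequality.* Put $w=2W/N$. Along a unit-speed curve with tangent $\nu$ we have $w'=2W'/N-wU'$. Inserting $V=2P^2-3W^2$ in (3) gives
$$\begin{aligned}\mathrm{Ric}(\nu,\nu)+2w^2+2w'={}&2\big(U'-\tfrac12w\big)^2+\tfrac12N^{-4}\omega(\nu)^2\\&+\big(|\Phi'|-2P/N\big)^2+\tfrac4N\big(W'+P|\Phi'|\big).\end{aligned}\tag{9}$$
All four terms on the right are non-negative.

*Step 2. Distances to the two ends.* Let $\theta=1$ if the upper end is flat and $\theta=0$ if it is a throat. Put $E_L=\{z\ge L\}$ and $\delta(L)=\int_L^\infty\varepsilon$.

Let $z_0\le L<L'$. By (c), every path from $z=L$ to $z=L'$ has length at least $\theta(L'-L)-\delta(L)$. Every gradient line of $z$ covers this range with length at most $\theta(L'-L)+\delta(L)$. Hence
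$$b_+=\lim_{L\to\infty}\,[\,d(\cdot,E_L)-\theta L\,]$$
exists, and
$$|b_+-d(\cdot,E_L)+\theta L|\le\delta(L)\quad\text{on }\{z\le L\}.\tag{10}$$
In particular $|b_++\theta z|\le\delta(z)$ for $z\ge z_0$, and $b_+$ is bounded below for $z\le z_0$. For a throat the limit is increasing, so $b_+>0$. Define $b_-$ in the same way from the lower end.

Both functions are 1-Lipschitz. Like a distance function, each decreases by exactly $r$ somewhere on any small sphere of radius $r$ about a given point. Thus $|\nabla b_\pm|=1$ almost everywhere.

The number $m=\inf(b_++b_-)$ is finite. Indeed, for $z\ge z_0$ a path to the lower end must first descend to $z_0$, so $b_-\ge\theta z-\mathrm{const}$. The case $z\le-z_0$ is symmetric, and both functions are bounded below in between. If both ends are throats, then $m>0$, because $|dz|$ is bounded on $\{|z|\le z_0\}$.

Set
$$u=b_-,\qquad v=m-b_+,\qquad f=u-v\ge0,\qquad\tau=\tfrac12(u+v).$$
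Then $\inf f=0$ and $v\le\tau\le u$. Define $s_\pm$ as follows:

- $s_-=0$ if the lower end is a throat, and $s_-=-\infty$ if it is flat;
- $s_+=m$ if the upper end is a throat, and $s_+=\infty$ if it is flat.

The interval $I=(s_-,s_+)$ is non-empty, and $u>s_-$, $v<s_+$ everywhere. Moreover $u\to s_-$ as $z\to-\infty$ and $v\to s_+$ as $z\to\infty$, uniformly. Therefore
$$\{u\ge a_1,\ v\le a_2\}\ \text{ lies in a slab whenever }a_1>s_-,\ a_2<s_+ .\tag{11}$$
The same is then true of $\{a_1\le\tau\le a_2\}$.

Let $c(t)$ be a unit-speed path from $p$ to $E_L$, stopped on arrival, of length at most $d(p,E_L)+\kappa$. By (10),
$$v(c(t))\ge v(p)+t-\kappa-2\delta(L).\tag{12}$$
Since $u$ is 1-Lipschitz, it follows that
$$\tau(c(t))\ge\tau(p)-\tfrac12\kappa-\delta(L),\qquad f(c(t))\le f(p)+\kappa+2\delta(L).\tag{13}$$

*Step 3. Laplacian comparison.* We claim that, in the sense of distributions,
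$$\Delta v\ge2w\ \text{ on }\{\tau>s_-\},\qquad \Delta u\le2w\ \text{ on }\{\tau<s_+\}.\tag{14}$$
The restrictions on $\tau$ keep minimizing paths from taking a shortcut through the opposite throat. The substitution $(z,W)\to(-z,-W)$ exchanges the two claims, so we prove the first.

Fix a compact set $Q\subset\{\tau>s_-\}$. The constants below are independent of $p\in Q$ and of large $L$.

By (13) and $u\ge\tau$, nearly minimizing paths from $p$ to $E_L$ stay above a fixed level of $z$. They therefore lie in a slab, and a minimizing geodesic $c:[0,\ell]\to\Sigma$ exists.

Take $j\in C^1[0,\ell]$ with $j(0)=1$ and $j(\ell)=0$, and displace $c$ by $j$ times a parallel vector field. The length of the displaced curve is a smooth upper barrier for $d(\cdot,E_L)$ at $p$. By the second variation formula, (9) and an integration by parts, its Laplacian at $p$ is
$$\int_0^\ell\big(2j'^2-\mathrm{Ric}(c',c')j^2\big)dt\le-2w(p)+2\int_0^\ell(j'-wj)^2dt .$$
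Choose
$$\Omega(t)=\int_0^tw,\qquad J=\int_0^\ell e^{-2\Omega},\qquad j(t)=J^{-1}e^{\Omega(t)}\int_t^\ell e^{-2\Omega}.$$
This gives $\Delta d(\cdot,E_L)\le-2w+2/J$ at $p$, in the barrier sense. A barrier inequality with continuous right side also holds in the sense of distributions [20]. By (10), it remains to show that $J\to\infty$ as $L\to\infty$, uniformly on $Q$.

Suppose the upper end is flat. Then $v\le\max(z,z_0)+\mathrm{const}$, so (12) gives $z(c(t))\ge t-C>z_0$ for all $t$ beyond a fixed $t_1$. Up to $t_1$, the function $v$ is bounded along $c$. Hence $c$ stays in a fixed compact set and $\Omega$ is bounded. After $t_1$, condition (c) gives $|w|\le1/[2(t-C)]$, so $e^{-2\Omega}\ge\mathrm{const}/(t-C)$. Since $\ell\ge L-\mathrm{const}$, we get $J\to\infty$.

Suppose the upper end is a throat. Then $\ell\le b_+(p)$ is bounded. Fix $L_1>\max(z_0+1,\max_Qz)$ so large that $\delta(L_1)$ is less than the distance between $\{z\le z_0\}$ and $\{z\ge z_0+1\}$. This distance is positive by (b).

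Let $t_1$ be the first time at which $z=L_1$. Up to $t_1$ the geodesic stays in a fixed compact set. Its remaining length is at most $\delta(L_1)$, so afterwards it stays in $\{z>z_0\}$. There (c) says $-w\ge|dU|$, so $U-\Omega$ is non-decreasing. Consequently
$$J\ge\mathrm{const}\int_{t_1}^\ell N^{-2}dt .$$
The integral is the optical length of a path from a fixed compact set to $\{z=L\}$. It tends to infinity by (a). This proves (14).

*Step 4. The function $f$ is locally constant on $D=\{\tau\in I\}$.* By (14), $\Delta f\le0$ on $D$. Moreover,
$$\nabla f\cdot\nabla\tau=\tfrac12\big(|\nabla u|^2-|\nabla v|^2\big)=0\quad\text{almost everywhere.}$$
A cutoff in $\tau$ therefore produces no error term. Take $0\le\chi\in C_c^\infty(I)$ and test $\Delta f\le0$ with $\chi(\tau)\eta_R^2e^{-f}$. The Cauchy–Schwarz inequality gives
$$\int\chi\,\eta_R^2e^{-f}|\nabla f|^2\le4\int\chi\, e^{-f}|\nabla\eta_R|^2.\tag{15}$$
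The right side tends to zero by (8) and (11). So $\nabla f=0$ on $D$.

Now (14) gives $\Delta u=\Delta v=2w$ on $D$. As $w$ is locally Lipschitz, $u$ and $v$ are $C^2$ there. Their common gradient $\nabla\tau$ has unit length, so its integral curves are geodesics.

*Step 5. $D=\Sigma$ and $f=0$.* We first show that $D$ is non-empty and $\inf_Df=0$. Take $p$ with $f(p)<\kappa$. If $\tau(p)\le s_-$, follow a nearly minimizing path to $E_L$ with $L$ large. At its endpoint $\tau\ge v>s_-$, so it passes through $D$. Along it $f\le2\kappa+2\delta(L)$ by (13). The case $\tau(p)\ge s_+$ is symmetric.

Let $D_0$ be a component of $D$. By (11), each gradient line of $\tau$ in $D_0$ runs through all of $I$. Thus $D_0\cong F\times I$, where $F=D_0\cap\{\tau=s_0\}$ for a fixed $s_0\in I$. The surface $F$ is connected and is a closed subset of $\Sigma$. On it $u$ and $v$ take constant values $u_0$ and $v_0$.

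For $x\in F$, let $c_x$ be the geodesic with initial velocity $\nabla\tau(x)$. It exists on $I'=(s_--u_0,\ s_+-v_0)$ and satisfies
$$v(c_x(t))=v_0+t\quad(t\ge0),\qquad u(c_x(t))=u_0+t\quad(t\le0).\tag{16}$$
To see this, take the minimizing geodesics from $x$ to $E_L$. Their lengths tend to $s_+-v_0$. On any shorter parameter interval they stay in a fixed slab, by (11) and (13). By (12), a subsequence converges to a geodesic along which $v$ grows at unit rate. Its initial velocity must be $\nabla v(x)$. Negative $t$ is treated symmetrically.

Consider the continuous map $\Psi(x,t)=c_x(t)$ on $F\times I'$.

*Its image is open.* Near $t=0$, $\Psi$ is the flow in $D_0$. For $t>0$ it is injective: two distinct curves $c_x$ could meet only at equal $t$, and joining them there would give a minimizing path with a corner. The same holds for $t<0$. Invariance of domain then gives openness.

*Its image is closed.* Suppose $\Psi(x_n,t_n)\to p$, say with $t_n\ge0$. Then $t_n\to v(p)-v_0\in I'$. The segments $c_{x_n}[0,t_n]$ have bounded length and lie in a fixed slab by (11). So a subsequence of the $x_n$ converges in $F$, and $p$ lies in the image.

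Hence $\Psi$ is onto $\Sigma$. By (16), $\tau$ is non-decreasing along each $c_x$, and it already takes every value of $I$ inside $D_0$. It follows that $D=D_0$. Since $\inf_Df=0$, we get $f=0$ on $D$. Then $u_0=v_0=s_0$ and $I'=I-s_0$, so $\Sigma=D$.

*Step 6. The form of the solution.* Write $s=u$, so that $h=ds^2+h_s$ on $F\times I$. Primes now denote $\partial_s$. The leaves have mean curvature $2w$. If $\Pi$ is their trace-free second fundamental form, the Riccati equation reads
$$2w'+2w^2+|\Pi|^2+\mathrm{Ric}(\partial_s,\partial_s)=0 .$$
Comparison with (9) gives
$$\Pi=0,\qquad U'=\tfrac12w,\qquad|\Phi'|=2P/N,\qquad W'=-P|\Phi'| .\tag{17}$$
In particular $\Delta s=4\nabla U\cdot\nabla s$, so $s$ is smooth. Also $h_s'=4U'h_s$, so $h_s=N^4\gamma$ with $\gamma$ independent of $s$. Equations (17) further imply
$$w'+2w^2=-2N^{-2}V.\tag{18}$$

We have $\Delta U=U''+2wU'+\Delta_{h_s}U$, and the first two terms equal $-N^{-2}V$ by (18). Equation (4) therefore becomes
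$$\Delta_{h_s}U=-\tfrac12N^{-4}|\omega|^2\le0 .$$
Multiply by $\chi(s)\eta_R^2e^{-U}$ and integrate. This yields (15) with $U$ in place of $f$ and with gradients taken along the leaves. Since $U$ is bounded on slabs, it is constant on each leaf. Hence $\omega=0$.

With $dy=ds/N$, equations (6) and (7) follow. Where $W$ is differentiable, $|\nabla W|\le P$ and (7) force $\Phi_y=-2\nabla W$. The metric $\gamma$ is complete because $q=N^{-4}ds^2+\gamma$ is complete.

The tangential Ricci tensor of $h=ds^2+N(s)^4\gamma$ is $K\gamma-(w'+2w^2)h_s$. By (3) and (18), $\Phi^*G=K\gamma$ on each leaf. So $0\le2K(x)\le|d\Phi|_q^2(x,s)$ for all $s$.

Finally, $z\to\infty$ as $s\to s_+$. This is because $v$ stays away from $s_+$ on each set $\{z\le L\}$, by Step 2 and (b). Likewise $z\to-\infty$ as $s\to s_-$. Decay of $|d\Phi|_q$ at either end therefore gives $K=0$, and $\Phi$ is constant on the leaves. ∎

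Three consequences bear on the classification in [1].

*Minkowski–Minkowski walls.* If both ends are flat, then $I=\mathbb R$. By (17), $N'=W$ and $N''\le0$. A positive concave function on $\mathbb R$ is constant, so $W=P=0$ and $\Phi_y=0$. No stationary wall can therefore join distinct Minkowski vacua. This applies to every potential $V\ge0$ and to supersymmetric vacua in supergravity. It extends the planar no-go results of [2,3] to walls of any shape.

*Non-extreme walls.* Suppose the scalars tend to a point $\Phi_-$ in the lower throat. Then $W$ is bounded there, and optical completeness forces $y$ to extend to $-\infty$. The equation $W_y=-2P^2$ then requires $P(\Phi_-)=0$. In supergravity this means that $\Phi_-$ is supersymmetric.

The non-extreme walls proposed in [1] join a supersymmetric Minkowski vacuum to an AdS vacuum with broken supersymmetry. They consequently have no stationary counterpart of any shape obeying (a)–(c). When a stationary Minkowski–AdS wall does exist, its tension is
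$$\sigma=\int|\Phi_y|^2dy=2W(\Phi_-)=2\alpha=\sigma_{ext}.$$

*Walls pierced by strings.* The last hypothesis of Theorem 1 cannot be dropped. Add to any theory with a planar extreme wall a massless field $\zeta$ with target metric $4\lambda|d\zeta|^2/(1+|\zeta|^2)^2$, where $0<\lambda\le\frac12$. Use $\zeta$ itself as a complex coordinate on $F$, and take $\gamma=(1+|\zeta|^2)^{-2\lambda}|d\zeta|^2$. Then $\gamma$ is complete and $K\gamma$ equals the target metric. The metric (6) is a solution obeying (a)–(c). It describes the extreme wall pierced by the sigma-model string of Comtet and Gibbons [21].

### (ii) Ultra-Extreme Walls

When the Minkowski vacuum can decay, the positive-energy bound (5) is not available. For periodic walls it can be dispensed with.

**Theorem 2.** *Let $V$ be arbitrary, $\mathcal A=0$ and $\Sigma=T^2\times\mathbb R$. Suppose that $q$ is uniformly equivalent to a flat product metric $d\mathbf x^2+dz^2$. Suppose also that $N$ is uniformly equivalent to a bounded positive $C^1$ function $a(z)$ with $a'/a\to0$ as $|z|\to\infty$. Then $(\Sigma,q)$ is the product of a flat torus and a line, and $N$ and $\Phi$ depend only on the coordinate along the line.*

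The hypothesis covers Minkowski ends, where $a=1$, and AdS throats, where $a=1/|z|$.

*Proof.* We construct a weighted harmonic one-form in each cohomology class and show that it generates a symmetry.

*Step 1. The harmonic form.* In this step norms and integrals refer to $q$. Let $\xi_0\ne0$ be a constant one-form on $T^2$. On $\{|z|\le L\}$, minimize $\int N^3|\xi|^2$ among the forms $\xi=\xi_0+d\psi$. The minimizer satisfies $\int N^3\langle\xi,d\beta\rangle=0$ for all $\beta\in H^1$.

Let $\rho(z)>0$ be a weight with $|\rho'|\le\mu\rho$, and let $\bar\psi(z)$ be the mean of $\psi$ over the torus. Choose $\beta=\rho\psi-\int^z\rho'\bar\psi$, so that
$$d\beta=\rho\,d\psi+\rho'(\psi-\bar\psi)\,dz .$$
Put $\mathcal E=\int\rho N^3|\xi|^2$ and $\mathcal M=\int\rho N^3$. The Poincaré inequality on each torus gives
$$\mathcal E\le C\sqrt{\mathcal E\mathcal M}+C\mu\sqrt{\mathcal E(\mathcal E+\mathcal M)},$$
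with $C$ independent of $L$ and $\rho$. Fixing $\mu=1/(2C)$, we obtain $\mathcal E\le C'\mathcal M$.

Since $a'/a\to0$, there is a function $\tilde a$ uniformly equivalent to $a$ with $|\tilde a'/\tilde a|\le\mu/2$. Take $\rho=e^{-|z|/R}/\tilde a$ with $R\ge2/\mu$. Then
$$\int e^{-|z|/R}N^2|\xi|^2\le C''R ,\tag{19}$$
uniformly in $L$. A weak limit as $L\to\infty$ gives a smooth closed form $\xi$ in the class of $\xi_0$ that satisfies (19) and $\mathrm{div}_q(N^3\xi)=0$. Testing with functions of $z$ shows that $N^3\xi$ has zero flux through the cross-sections.

*Step 2. The integral identity.* Now use the spatial metric $k=N^2q$. In this metric $\nabla^a(N^2\xi_a)=0$, and (1) reads
$$\nabla^2N=N(\mathrm{Ric}_k-\Phi^*G-Vk),\qquad\Delta_kN=-VN.\tag{20}$$
Define
$$X_a=N^2\xi_a,\qquad \Theta_{ab}=N\nabla_a\xi_b+\xi_a\nabla_bN+\xi_b\nabla_aN .$$
Then $\nabla_{(a}X_{b)}=N\Theta_{ab}$ and $\mathrm{tr}\,\Theta=0$. Commuting derivatives and using (20), we find
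$$\nabla^a\Theta_{ab}-\nabla_b\,\mathrm{tr}\,\Theta=\big(N\,\mathrm{Ric}_k-\nabla^2N+(\Delta_kN)k\big)_{bc}\,\xi^c=N(\Phi^*G)_{bc}\,\xi^c .$$
Hence
$$\nabla^a(\Theta_{ab}X^b)=N|\Theta|^2+N^{-1}|d\Phi(X)|^2 .$$
Multiply by $\eta(z)^2$, where $\eta$ falls linearly from $1$ to $0$ on $R\le|z|\le2R$. Integration by parts and (19) give
$$\int\eta^2\big(\tfrac12N|\Theta|^2+N^{-1}|d\Phi(X)|^2\big)\,d\mathrm{vol}_k\le2\int N^2|\xi|_q^2\,|d\eta|_q^2\,d\mathrm{vol}_q=O(1/R).$$
So $X$ is a Killing field of $k$ and preserves $\Phi$.

*Step 3. $X$ preserves $N$.* Put $\lambda=X(N)/N$. The field $X$ is the $q$-dual of the closed form $\xi$, and $\mathcal L_Xq=-2\lambda q$. Therefore
$$\nabla^q\xi=-\lambda q,\qquad d|\xi|_q^2=-2\lambda\xi,\qquad d\lambda\wedge\xi=0 .$$
The bracket in (20) is invariant under $X$, so $\lambda N$ solves the same Hessian equation as $N$. This says that $Y=N^2\nabla\lambda$ is a Killing field of $k$.

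Where $X\neq0$, we have $Y=cX$ for some function $c$, and the Killing equation makes $c$ locally constant. A Killing field that vanishes on an open set vanishes everywhere. So $d\lambda=c\,\xi$ on all of $\Sigma$, with $c$ constant.

Since $\xi$ is not exact, $c=0$ and $\lambda$ is constant. The relation $d|\xi|_q^2=-2\lambda\xi$ then gives $\lambda=0$, for the same reason. Thus $\xi$ is parallel for $q$, and $X(N)=0$.

Two independent classes give two independent parallel forms, and their orthogonal complement gives a third. So $q$ is flat. Since $H^1(\Sigma)$ is two-dimensional, some non-zero parallel form is exact, and $\Sigma$ splits as a flat torus times a line. The zero-flux condition makes both fields $X$ tangent to the tori. Hence $N$ and $\Phi$ are constant on each torus. ∎

For the resulting planar wall, $H=N_y/N$ obeys
$$H_y=-\tfrac12|\Phi_y|^2,\qquad 3H^2=\tfrac12|\Phi_y|^2-V .$$
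Suppose the fields settle, with $\Phi_y\to0$, into vacua with $V=-3\alpha_\pm^2$. Since $N$ is bounded, $H$ decreases from $\alpha_-$ to $-\alpha_+$. Therefore $\sigma=2(\alpha_-+\alpha_+)$, which is the extreme value.

A periodic corrugation thus cannot bring an ultra-extreme wall to rest. In view of the periodic flat-space walls of [9], this rigidity is an effect of gravity.

## 3. Stationary Dilatonic Walls

In the string-inspired theories of [1,5],
$$\mathcal K=-\log(S+\bar S)+\mathcal K_0(T,\bar T),\qquad\mathcal W=\mathcal W_0(T),\qquad S=e^{-2\phi}+ia,$$
where $a$ now denotes the axion. In our normalization,
$$G=2\,d\phi^2+\tfrac12e^{4\phi}da^2+G_0,\qquad W=\frac{e^{\phi}W_0}{\sqrt2},\qquad W_0=e^{\mathcal K_0/2}|\mathcal W_0| ,$$
with $G_0$ the metric of the matter fields $T$.

On the side where $W_0\to\alpha>0$, the planar wall has $A\sim e^{-\sqrt2\alpha|z|}$, and the Einstein-frame metric is singular at a finite proper distance. This end is nevertheless a throat in the sense of (c), because $A$ is integrable and $|dN|=W$. The proof of Theorem 1 uses only optical completeness, so it applies.

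**Corollary.** *Consider a stationary wall in such a theory, with a lower throat and an upper flat end at which $|d\Phi|_q\to0$. Then the wall is planar, and the string-frame metric $e^{2\phi}g$ is flat. If the matter fields converge in the throat, their limit is a supersymmetric point of the matter sector.*

*Proof.* Planarity is Theorem 1. Where $W>0$, the dilaton component of $\Phi_y=-2\nabla W$ is
$$\phi_y=-W=-N_y/N .$$
The function $W\ge0$ is non-increasing in $y$. If it reaches zero it stays zero, and (7) then gives $\Phi_y=N_y=0$. In all cases $Ne^\phi$ is constant. In the conformal coordinate $d\tilde z=dy/N$,
$$e^{2\phi}g=\mathrm{const}\cdot(-dt^2+d\tilde z^2+d\mathbf x^2).$$

By (a), $\tilde z$ ranges over all of $\mathbb R$. The function $W$ cannot vanish identically, since $N$ would then be constant and $s$ would be unbounded below. So $W_0>0$ deep in the throat, and there
$$dT/d\tilde z=-\sqrt2\,(Ne^\phi)\,\nabla W_0 .$$
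This is a gradient flow with a constant coefficient, along which $W_0$ is non-decreasing as $\tilde z\to-\infty$. A limit point is therefore a critical point of $W_0$ with $W_0>0$. This is the condition $D_T\mathcal W_0=0$. ∎

The flat string-frame metric, found in [1,5] within the planar Ansatz, is thus a property of every such stationary wall. Reference [1] also asked about supersymmetry breaking in the matter sector, where it observed that walls need not be static. The corollary shows that they cannot be stationary when the matter fields in the throat settle at a supersymmetry-breaking point. Theorem 1 allows any $\mathcal K$ and $\mathcal W$, so it also covers non-perturbative dilaton superpotentials.

## 4. Conclusions

Under the superpotential bound, a stationary wall whose scalars become constant on one side is a planar solution of the first-order equations. This holds for ordinary and dilatonic walls, whatever their initial shape or topology. Without the bound, static periodic walls with Minkowski or AdS ends are still planar and extreme. The extreme walls of [1] therefore have a uniqueness property like that of static black holes.

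The results have definite limits. They concern smooth scalar fields without gauge fields. They do not cover Type III walls, which reach the AdS boundary, or non-periodic walls in theories that violate (5). The condition $N>0$ excludes black holes, and some such condition is needed, since static black holes on a thin AdS–AdS wall are known [22].
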